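\documentclass[11pt, letterpaper]{amsart}
\usepackage{amsmath, amsthm, amssymb}

\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\K}{\mathbb{K}}
\newcommand{\Kr}{K_{\mathrm{rat}}}
\newcommand{\CA}{\mathcal{A}}
\newcommand{\CF}{\mathcal{F}}
\newcommand{\CO}{\mathcal{O}}
\newcommand{\fz}{\mathfrak{z}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\supp}{supp}
\let\Im\undefined\DeclareMathOperator{\Im}{Im}
\let\Re\undefined\DeclareMathOperator{\Re}{Re}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{prop}[lemma]{Proposition}
\newtheorem{coro}[lemma]{Corollary}
\newtheorem{theorem}[lemma]{Theorem}
\theoremstyle{definition}
\newtheorem{definition}[lemma]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[lemma]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title[Integrability of reflection maps]
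{Reflection maps arising from refactorization problems, and their Liouville integrability}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Li and Caudrelier proved that the reflection maps arising from refactorization in the rational loop group are symplectic, and left their integrability open. We show that every composite of these maps and of the underlying Yang-Baxter maps which restores the spectral parameters is Liouville integrable, with explicit polynomial integrals. The matrix size, the number of solitons, the ranks of the projectors and the two boundary matrices are arbitrary, and no genericity is assumed. The same holds for periodic transfer maps. The transfer maps with two boundaries act by translations on every Liouville torus. The requirement that the parameters be restored cannot be dropped: for an open set of parameters, the two-body polarization reflection map, iterated as it stands, has positive entropy and only one independent analytic integral.
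\end{abstract}

\maketitle

\section{Introduction}

The reflection equation \cite{C, Sk} is the consistency condition for factorized scattering in the presence of a wall, just as the Yang-Baxter equation is for scattering on the line. Set-theoretic solutions of the latter, whose study was proposed by Drinfeld \cite{Dr}, are known as Yang-Baxter maps. They govern the collisions of matrix and vector solitons \cite{GV, APT, T}. Their counterparts at a wall, the reflection maps, were found by Caudrelier and Zhang \cite{CZ} in the $n$-Manakov system
\begin{equation}
i\mathbf{q}_t=\mathbf{q}_{xx}+2\|\mathbf{q}\|^2\mathbf{q},\qquad \mathbf{q}(x,t)\in\C^n,
\end{equation}
on the half-line, where they give the polarization of a soliton after it has met the boundary.

Both kinds of maps generate dynamical systems. Veselov \cite{V2} attached commuting transfer maps to a Yang-Baxter map, and Caudrelier, Cramp\'e and Zhang \cite{CCZ} did the same for a Yang-Baxter map together with two reflection maps. For matrix solitons, Reshetikhin and Veselov \cite{RV} proved that the periodic transfer maps are symplectic. They noted that the spectral invariants of the monodromy matrix are too few for complete integrability, and left the full analysis open. For the Manakov system and its higher rank analogues, the symplectic property of the Yang-Baxter maps is due to Li, and that of the reflection maps is the main result of Li and Caudrelier \cite{LC}, who end by raising the question of integrability. Liouville integrability is known for various Yang-Baxter maps with $2\times2$ and $3\times3$ Lax matrices \cite{KP, AKP}, and for the flows of the open XXZ chain, whose Lax matrix is $2\times2$ \cite{Sc}. Commuting integrals are supplied in all these settings by a standard construction. The difficulty, for arbitrary size and rank, is to prove that there are enough of them.

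Our aim is to settle this question for the maps of \cite{LC}. A state of $N$ solitons is a point $(P_1,\dots,P_N)$ of a product of Grassmannians, and it determines a rational loop $g=g_{\alpha_1,P_1}\cdots g_{\alpha_N,P_N}$. Two walls are described by Hermitian unitary matrices $U_+$ and $U_-$. Let
\begin{equation}
L(z)=U_+\,g(-z)^{-1}\,U_-\,g(z),
\end{equation}
and let $J$ be the orthogonal projection of $\sum_j 2\Im\alpha_j\,P_j$ to the algebra of matrices commuting with $U_\pm$. Our main result, Theorem \ref{T:main}, says that for a suitable constant matrix $H$ the functions
\begin{equation}\label{integrals}
\tr L(z)^r,\qquad \tr (J+\mu H)^r
\end{equation}
always form a completely integrable system, and that they are preserved by every collision and every reflection. Any sequence of collisions and reflections which restores the parameters $\alpha_j$ is therefore a Liouville integrable map. Nothing is assumed about the spectral curve, which may be singular, reducible or non-reduced.

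The proof does not count integrals. It shows that all level sets of \eqref{integrals} are isotropic, and it rests on an identity for isospectral matrix pencils $D+\mu\Lambda$. Several ingredients are borrowed. The commutativity comes from the argument shift method \cite{Ma, MF}, and the passage to a pencil is the usual linearization of a matrix polynomial, in the spirit of the duality of \cite{AHH}. The use of invariant flags to prove isotropy is modelled on the theory of the Springer resolution \cite[Chapter 3]{CG} and on Ginzburg's treatment of the global nilpotent cone \cite{Gi}. The boundary is handled, as in \cite{LC}, by restriction to the fixed locus of an involution. The completeness theorems of \cite{Bo, PY} for the argument shift method concern a regular shift and a full adjoint orbit. They do not cover our situation, in which $\Lambda$ need not be regular and $D$ is confined to a small subvariety of its orbit.

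The sections are arranged in the following way. Section 2 recalls the maps and fixes terminology. Section 3 proves the identity for pencils. Section 4 treats Yang-Baxter maps without walls and answers the question left in \cite{RV}. Section 5 contains the main theorem. We apply it there to the parametric reflection maps and to the reflection map on the loop group, with zeros of any order, and we show that the transfer maps of \cite{CCZ} are translations on each Liouville torus. The $N$-body polarization reflection map of \cite{LC} replaces each $\alpha_j$ by $-\overline{\alpha}_j$, so it carries one integrable system to another. One could also ignore this change of parameters and iterate the map. In Section 6 we prove that integrability can then fail, already for $n=N=2$. Section 7 lists what remains open.

\section{Preliminaries}

We collect here the known results that we use. Throughout, $n\geq2$.

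\subsection{Simple elements and Yang-Baxter maps}

Let $\Kr$ be the group of rational $n\times n$ matrix functions with $g(\overline z)^*g(z)=I$ and $g(\infty)=I$. We write $\supp g$ for the set of poles of $g$ and $g^{-1}$. A rational function without poles is constant, which gives the following.

\begin{lemma}\label{L:unique}
Suppose that $uv=u'v'$ in $\Kr$, where the supports of $u,u'$ lie in a set $\Delta$ and those of $v,v'$ are disjoint from $\Delta$. Then $u=u'$ and $v=v'$.
\end{lemma}

For $1\leq k\leq n-1$, let $P(n)_k$ be the manifold of Hermitian projectors of rank $k$, with the symplectic form
\[
\omega_k([A,P],[A',P])=i\tr P[A,A'],\qquad A,A'\in u(n).
\]
The simple element attached to $\alpha\in\C\setminus\R$ and $P\in P(n)_k$ is
\begin{equation}
g_{\alpha,P}(z)=I+\frac{\overline\alpha-\alpha}{z-\overline\alpha}P=\frac{z-X}{z-\overline\alpha},\qquad X=\overline\alpha I+(\alpha-\overline\alpha)P .
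\end{equation}
Every $g\in\Kr$ is a product of simple elements with parameters in $\supp g$ \cite{U, TU}. (A scalar factor is written as $g_{\alpha,P}\,g_{\alpha,I-P}$.)

A \emph{word} is a sequence $w=((\alpha_1,k_1),\dots,(\alpha_N,k_N))$ of \emph{letters}, with $\alpha_j\in\C\setminus\R$ and $1\leq k_j\leq n-1$. Repetitions are allowed. Its phase space is
\begin{equation}
M_w=\prod_{j=1}^N P(n)_{k_j},\qquad \omega_w=\bigoplus_{j=1}^N(-2\Im\alpha_j)\,\omega_{k_j}.
\end{equation}
For $x=(P_1,\dots,P_N)\in M_w$ we put
\begin{equation}
g_x=g_{\alpha_1,P_1}\cdots g_{\alpha_N,P_N},\quad S=\sum_j2\Im\alpha_j\,P_j,\quad D=\diag(X_1,\dots,X_N).
\end{equation}
Then $g_x=I-iS/z+O(z^{-2})$ and $\sum_jX_j=\sum_j\overline\alpha_j\,I+iS$. For block diagonal skew-Hermitian $A,A'$ we have
\begin{equation}\label{KKS}
\omega_w([A,D],[A',D])=-\tr D[A,A'].
\end{equation}
Thus a polynomial $f$ in $D$, with block diagonal gradient $\nabla f$ for the trace form, has the complex Hamiltonian vector field $[\nabla f,D]$, and
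\begin{equation}\label{bracket}
\{f,f'\}=\tr D[\nabla f,\nabla f'],
\end{equation}
both up to a sign fixed by convention.

\begin{theorem}[Li; see {\cite[Theorem 2.2]{LC}}]\label{T:R}
If $\{\alpha_1,\overline\alpha_1\}\cap\{\alpha_2,\overline\alpha_2\}=\emptyset$, the equation $g_{\alpha_1,P_1}g_{\alpha_2,P_2}=g_{\alpha_2,\widetilde P_2}g_{\alpha_1,\widetilde P_1}$ has the unique solution
\begin{equation}\label{Rformula}
\widetilde P_j=\phi P_j\phi^{-1},\qquad \phi=X_2^*-X_1 .
\end{equation}
The Yang-Baxter map $R(\alpha_1,\alpha_2):(P_1,P_2)\mapsto(\widetilde P_1,\widetilde P_2)$ is a symplectomorphism for the form $(-2\Im\alpha_1)\omega_{k_1}\oplus(-2\Im\alpha_2)\omega_{k_2}$.
\end{theorem}

Applied to two adjacent letters satisfying this hypothesis, the theorem gives a symplectomorphism $M_w\to M_{w'}$, where $w'$ has the two letters interchanged. We call it an \emph{exchange}. It does not alter $g_x$.

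\subsection{Reflection maps}

Put $\tau\alpha=-\overline\alpha$ and $g^\tau(z)=g(-\overline z)^*=g(-z)^{-1}$. Then $g\mapsto g^\tau$ reverses products and $g_{\alpha,P}^\tau=g_{\tau\alpha,P}$. For a Hermitian unitary matrix $U$, let $\sigma_U(g)=Ug^\tau U$. Let $w^\tau$ be the word $w$ read backwards, with $\tau$ applied to each parameter. The \emph{mirror map}
\begin{equation}
m_U:M_w\to M_{w^\tau},\qquad (P_1,\dots,P_N)\mapsto(UP_NU,\dots,UP_1U),
\end{equation}
is a symplectomorphism, and $g_{m_Ux}=\sigma_U(g_x)$.

\begin{theorem}[{\cite[Theorem 3.4 and Proposition 4.3]{LC}}]\label{T:B}
Let $\alpha\notin\R\cup i\R$. For $P\in P(n)_k$ there is a unique $Q=B_U(\alpha)P\in P(n)_k$ with
\begin{equation}\label{Bdef}
g_{\alpha,P}^\tau\,U\,g_{\alpha,P}=g_{\tau\alpha,Q}^\tau\,U\,g_{\tau\alpha,Q}.
\end{equation}
The parametric reflection map $B_U(\alpha)$ is a symplectomorphism of $P(n)_k$, depends smoothly on $\alpha$, and has inverse $B_U(\tau\alpha)$. If $P$ projects onto the line $[p]$, then $Q$ projects onto
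\begin{equation}\label{Bformula}
\Big[\Big(I+\frac{\overline\alpha-\alpha}{\alpha+\overline\alpha}P\Big)Up\Big].
\end{equation}
\end{theorem}

Two further maps are studied in \cite{LC}. If $\supp g\cap\supp\sigma_U(g)=\emptyset$, the loop $\mathbf B(g)$ is determined by
\begin{equation}\label{loopB}
\sigma_U(g)\,g=\sigma_U(\mathbf Bg)\,\mathbf Bg,\qquad\supp\mathbf Bg=\supp\sigma_U(g).
\end{equation}
Next, call $w$ \emph{regular} if the $4N$ numbers $\pm\alpha_j,\pm\overline\alpha_j$ are distinct. For such a word, the $N$-body reflection map $\Pi(\alpha_1,\dots,\alpha_N)$ sends $x$ to the point $(Q_1,\dots,Q_N)$ for which
\begin{equation}\label{Pidef}
\mathbf B(g_x)=g_{\tau\alpha_1,Q_1}\cdots g_{\tau\alpha_N,Q_N}.
\end{equation}

\subsection{Liouville integrability}

\begin{definition}
Let $\dim M_w=2d$, and let $\CF$ be a finitely generated algebra of complex polynomial functions on $M_w$ which is closed under conjugation. We call $\CF$ \emph{complete} if it is Poisson commutative and contains real functions $F_1,\dots,F_d$ whose differentials are independent on a dense open set. A symplectomorphism of $M_w$ is \emph{Liouville integrable} if it preserves every function in a complete algebra (cf.\ \cite{V1}).
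\end{definition}

A connected component of a level set of $(F_1,\dots,F_d)$ which consists of regular points is a \emph{Liouville torus}. By the Liouville-Arnold theorem, the Hamiltonian flows of the $F_j$ act transitively on it, and it has arbitrarily small neighbourhoods that are unions of such tori. By Sard's theorem, these tori fill a set of full measure.

A \emph{surface} will mean a real-analytic map from a small disc in $\R^2$ to $M_w$.

\begin{lemma}\label{L:complete}
Let $\CF$ be finitely generated, closed under conjugation and Poisson commutative. If $\omega_w$ vanishes on every surface along which $\CF$ is constant, then $\CF$ is complete.
\end{lemma}

\begin{proof}
Let $r$ be the maximal rank of a finite set of real generators. Commutativity gives $r\leq d$. Near a point of rank $r$, the level set is an analytic submanifold of dimension $2d-r$. It is isotropic, so $r\geq d$. Finally, analytic functions independent at one point of $M_w$ are independent on a dense open set.
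\end{proof}

\section{Isospectral families and their $2$-forms}

In this section, a \emph{differential field} is a field $\K\supset\C$ with two commuting $\C$-linear derivations $\partial_1,\partial_2$. An element killed by both is a \emph{constant}. We write $df=(\partial_1f,\partial_2f)$, and $d\theta=\partial_1\theta_2-\partial_2\theta_1$ for a pair $\theta=(\theta_1,\theta_2)$. The example to keep in mind is the fraction field of the complex-valued real-analytic functions on a disc.

Call a square matrix $Y$ over $\K$ \emph{isospectral} if all its eigenvalues are constants of $\K$. For such $Y$, choose an invertible matrix $h$ over $\K$ with $h^{-1}Yh$ upper triangular, and set
\begin{equation}
\varpi(Y)=d\tr(Y\,dh\,h^{-1})\in\K .
\end{equation}

\begin{lemma}\label{L:varpi}
(a) $\varpi(Y)$ does not depend on $h$. Consequently it is unchanged by extension of $\K$, it is additive over diagonal blocks, it vanishes if $h$ can be chosen constant, and $\varpi(cY+c'I)=c\,\varpi(Y)$ for constants $c,c'$.

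(b) For invertible $a$, we have $\varpi(aYa^{-1})=\varpi(Y)+d\tr(Ya^{-1}da)$.

(c) If $h^{-1}Yh$ is constant and $A_j=\partial_jh\,h^{-1}$, then $\varpi(Y)=-\tr Y[A_1,A_2]$.

(d) Let $\CO$ be a discrete valuation ring with fraction field $\K$, stable under $\partial_1,\partial_2$. If $Y$ has entries in $\CO$, then $\varpi(Y)\in\CO$. If the maximal ideal is also stable, then the reduction $Y_0$ of $Y$ is isospectral and $\varpi(Y)$ reduces to $\varpi(Y_0)$.
\end{lemma}

\begin{proof}
(a) Let $b=h^{-1}Yh$. Replacing $h$ by $h\beta$, with $\beta$ upper triangular, adds to $\tr(Y\,dh\,h^{-1})$ the term
\[
\tr(b\,d\beta\,\beta^{-1})=\sum_j b_{jj}\,\frac{d\beta_{jj}}{\beta_{jj}},
\]
which is closed because the $b_{jj}$ are constant. Let $h'$ be a second choice. By the Bruhat decomposition, $h'\beta'=h\beta p$ with $\beta,\beta'$ upper triangular and $p$ a permutation matrix. The constant factor $p$ does not affect $dh\,h^{-1}$, so $h$ and $h'$ give the same value. The other assertions follow at once, since $\tr(dh\,h^{-1})=d\det h/\det h$ is closed.

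(b) Use $ah$ to triangularize $aYa^{-1}$.

(c) Here $\partial_jY=[A_j,Y]$ and $\partial_1A_2-\partial_2A_1=[A_1,A_2]$. Therefore
\[
\varpi(Y)=\tr[A_1,Y]A_2-\tr[A_2,Y]A_1+\tr Y[A_1,A_2]=-\tr Y[A_1,A_2].
\]

(d) A $Y$-invariant flag in $\K^m$ meets $\CO^m$ in a flag of direct summands. We may therefore take $h\in GL(m,\CO)$, and both statements follow from the definition.
\end{proof}

By (c) and \eqref{KKS}, on any surface in $M_w$ we have
\begin{equation}\label{omegaD}
\omega_w(\partial_1,\partial_2)=\varpi(D).
\end{equation}
For a diagonalizable complex matrix $\Lambda$, let $\pi_\Lambda$ denote the projection onto the commutant of $\Lambda$ along the image of $\operatorname{ad}\Lambda$. If $\Lambda$ is normal, this projection is orthogonal for the Hilbert-Schmidt product. All our completeness results come from the next identity.

\begin{prop}\label{P:key}
Let $D$ be a square matrix over a differential field $\Bbbk$, and let $\Lambda$ be a diagonalizable complex matrix of the same size. Suppose that $\det(z-D-\mu\Lambda)\in\C[z,\mu]$. Then $D$ and $\pi_\Lambda(D)$ are isospectral, and
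\begin{equation}
\varpi(D)=\varpi(\pi_\Lambda(D)).
\end{equation}
\end{prop}

\begin{proof}
Let $\Gamma$ be the smooth projective complex curve whose function field is the splitting field of $\det(z-D-\mu\Lambda)$ over $\C(\mu)$. Let $\Gamma_\Bbbk$ be its base change to $\Bbbk$, and let $\K$ be the function field of $\Gamma_\Bbbk$. Extend $\partial_1,\partial_2$ to $\K$ by letting them vanish on $\C(\Gamma)$. They preserve $\Bbbk\otimes_\C\C[\Gamma']$ for each affine open $\Gamma'\subset\Gamma$, hence all local rings of $\Gamma_\Bbbk$. The matrix $Y=D+\mu\Lambda$ is isospectral over $\K$. By Lemma \ref{L:varpi}(d), the function $\varpi(Y)$ is regular wherever $\mu$ is finite.

At a complex point of $\Gamma$ with local parameter $t\in\C(\Gamma)$, we may compute in $\Bbbk((t))$, where the derivations act on the coefficients. At a point with $\mu=0$, Lemma \ref{L:varpi}(d) shows that $\varpi(Y)$ takes the value $\varpi(D)$.

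Now take a point with $\mu=\infty$, and put $\varepsilon=1/\mu\in t\,\C[[t]]$. There are power series $a=I+\varepsilon a_1+\cdots$ and $E=\pi_\Lambda(D)+O(\varepsilon)$, with matrix coefficients over $\Bbbk$, such that
\begin{equation}
Y=a(\mu\Lambda+E)a^{-1},\qquad[\Lambda,E]=0.
\end{equation}
Indeed, conjugating $\Lambda+\varepsilon D$ by $I+\varepsilon^lb$ changes the coefficient of $\varepsilon^l$ by $[\Lambda,b]$ and leaves the earlier ones alone, so the components in the image of $\operatorname{ad}\Lambda$ can be removed one after another.

On each eigenspace of $\Lambda$, the matrices $\mu\Lambda+E$ and $E$ differ by a constant scalar. Hence $E$ is isospectral and $\varpi(\mu\Lambda+E)=\varpi(E)$. By Lemma \ref{L:varpi}(b),
\[
\varpi(Y)=\varpi(E)+d\tr\big((\mu\Lambda+E)a^{-1}da\big).
\]
The trace equals $d\tr(\Lambda a_1)+O(\varepsilon)$, so the last term is $O(\varepsilon)$. By Lemma \ref{L:varpi}(d), $\pi_\Lambda(D)$ is isospectral, and $\varpi(Y)$ is regular at our point with value $\varpi(\pi_\Lambda(D))$.

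Thus $\varpi(Y)$ is regular on all of the geometrically integral projective curve $\Gamma_\Bbbk$. It therefore lies in $\Bbbk$, and its values over $0$ and $\infty$ agree.
\end{proof}

\section{Integrability of the Yang-Baxter dynamics}

We first describe the integrals in a way that will serve both with and without walls. Suppose we are given a matrix function $L_x(z)$ and a unital $*$-algebra $\fz$ of $n\times n$ matrices. Let $J$ be the orthogonal projection of $S$ to $\fz$. Fix a Hermitian $H\in\fz$ which generates a maximal commutative $*$-subalgebra of $\fz$. The group $G=U(n)\cap\fz$ acts on $M_w$ by simultaneous conjugation.

\begin{definition}\label{D:F}
$\CA$ is the algebra generated by the functions $\tr L_x(z)^r$, for $r\geq1$ and large $|z|$. The algebra $\CF$ is generated by $\CA$ and the functions $\tr(J+\mu H)^r$, for $r\geq1$ and $\mu\in\C$.
\end{definition}

We will use the argument shift identity \cite{Ma, MF}
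\begin{equation}\label{shift}
\tr Y\big[(Y+\mu\Lambda)^r,(Y+\nu\Lambda)^s\big]=0,
\end{equation}
valid for any matrices $Y,\Lambda$. It is trivial for $\mu=\nu$. For $\mu\neq\nu$, it follows on writing $Y$ as a linear combination of $Y+\mu\Lambda$ and $Y+\nu\Lambda$.

\begin{lemma}\label{L:completion}
Assume that

(i) $\CA$ is finitely generated, closed under conjugation and Poisson commutative, and its elements are $G$-invariant;

(ii) on every surface along which $\CA$ is constant, $J$ is isospectral and $\omega_w(\partial_1,\partial_2)=i\varpi(J)$.

\noindent Then $\CF$ is complete, and $\omega_w$ vanishes on every surface along which $\CF$ is constant.
\end{lemma}

\begin{proof}
Clearly $\CF$ is finitely generated and closed under conjugation. The gradient of $\tr(J+\mu H)^{r+1}$ is a constant multiple of $\diag(Y,\dots,Y)$, where $Y=(J+\mu H)^r\in\fz$. Its Hamiltonian vector field is thus a complex combination of generators of the $G$-action, and it kills $\CA$. By \eqref{bracket}, the bracket of two such functions is a multiple of $\tr S[Y,Y']=\tr J[Y,Y']$, which is zero by \eqref{shift}. So $\CF$ is commutative.

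If $\CF$ is constant along a surface, so is $\det(z-J-\mu H)$. Proposition \ref{P:key} gives $\varpi(J)=\varpi(\pi_H(J))$. Now $\pi_H(J)=\sum E_aJE_a$, where the $E_a$ are the spectral projectors of $H$. This matrix lies in $\fz$ and commutes with $H$, so it is a linear combination of the $E_a$. It is therefore diagonal in a constant basis, and $\varpi(\pi_H(J))=0$. By (ii), $\omega_w$ vanishes on the surface, and Lemma \ref{L:complete} applies.
\end{proof}

The \emph{closed chain} with twist $V\in U(n)$ is defined by taking $L_x=Vg_x$ and letting $\fz$ be the commutant of $V$. Thus $J=\pi_V(S)$.

\begin{prop}\label{P:closed}
For every word and every twist, the closed chain satisfies (i) and (ii). Moreover, $\CA$ contains the functions $\tr L_x(z)^{-r}$.
\end{prop}

\begin{proof}
Define a unitary operator on $(\C^n)^N$ by
\[
\Lambda(v_1,\dots,v_N)=(V^{-1}v_N,v_1,\dots,v_{N-1}).
\]
The operator $(z-D)^{-1}\Lambda$ is block cyclic, and the product of its blocks around the cycle is the inverse of $V(z-X_1)\cdots(z-X_N)$. Hence
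\begin{equation}\label{det}
\det(z-D-\mu\Lambda)=\det V^{-1}\,\det\Big(\prod_j(z-\overline\alpha_j)\,L_x(z)-\mu^NI\Big).
\end{equation}
By Newton's identities, $\CA$ is generated by the finitely many coefficients of this polynomial in $z,\mu$, and equally by the functions $\tr(D+\mu\Lambda)^{r+1}$. Since $\det L_x(z)$ is independent of $x$, the algebra $\CA$ contains $\tr L_x(z)^{-r}$. This is the conjugate of $\tr L_x(\overline z)^r$, so $\CA$ is closed under conjugation. The $G$-invariance is clear.

The gradient of $\tr(D+\mu\Lambda)^{r+1}$ is $r+1$ times the block diagonal part of $(D+\mu\Lambda)^r$. That part is
\[
\frac1N\sum_{\zeta^N=1}(D+\zeta\mu\Lambda)^r,
\]
so commutativity follows from \eqref{bracket} and \eqref{shift}. This proves (i).

Conjugation by $\Lambda$ sends $\diag(Y_1,\dots,Y_N)$ to $\diag(V^{-1}Y_NV,Y_1,\dots,Y_{N-1})$. Therefore $\pi_\Lambda(D)$ is the orthogonal projection of $D$ onto the matrices $\diag(Y,\dots,Y)$ with $Y\in\fz$, and it is given by
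\[
Y=\frac1N\pi_V\Big(\sum_jX_j\Big)=\frac1N\Big(\sum_j\overline\alpha_j\,I+iJ\Big).
\]
If $\CA$ is constant along a surface, then \eqref{det} allows us to apply Proposition \ref{P:key}. With \eqref{omegaD}, it gives $\omega_w(\partial_1,\partial_2)=\varpi(D)=N\varpi(Y)=i\varpi(J)$.
\end{proof}

\begin{lemma}\label{L:conj}
Let $L=V(I-i\Theta/z+O(z^{-2}))$ and $h\in\Kr$. Replacing $L$ by $hLh^{-1}$ changes neither $\tr L(z)^r$ nor $\pi_V(\Theta)$.
\end{lemma}

\begin{proof}
If $h=I+A/z+\cdots$, then $-i\Theta$ changes by $V^{-1}AV-A$, which is killed by $\pi_V$.
\end{proof}

The \emph{moves} of the closed chain are the exchanges and the shift
\[
(P_1,\dots,P_N)\mapsto(V^{-1}P_NV,P_1,\dots,P_{N-1}),
\]
in which the last letter becomes the first. A \emph{cycle} is a composite of moves that ends at the word from which it started. For $V=I$, the transfer maps of \cite{V2} are cycles.

\begin{theorem}\label{T:closed}
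For every word and every twist, the algebra $\CF$ of the closed chain is complete, and every cycle is Liouville integrable.
\end{theorem}

\begin{proof}
Completeness follows from Proposition \ref{P:closed} and Lemma \ref{L:completion}. All moves are symplectic. An exchange fixes $L_x$, and the shift conjugates it by $g_{\alpha_N,P_N}$. By Lemma \ref{L:conj}, a cycle preserves $\CA$ and $J$, and hence $\CF$.
\end{proof}

\begin{remark}
Take $V=I$, $H$ real diagonal and $\alpha_j=i\lambda_j$. Up to constant factors, the matrices $z-X_j$ become the Lax matrices $\zeta+\lambda_j(2P_j-I)$ of the matrix KdV solitons. In \cite{RV}, the $P_j$ are real idempotents and not Hermitian ones. Both sets are Zariski dense in the variety of complex idempotents of the same rank, so invariance, commutativity and independence of our polynomial integrals carry over. The transfer maps of \cite{RV} are therefore Liouville integrable for all $n$, $N$ and ranks.
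\end{remark}

\section{Integrability of the reflection maps}

Fix Hermitian unitary matrices $U_+$ and $U_-$, which need not commute. The \emph{open chain} is defined by
\begin{equation}
L_x=U_+\,g_x^\tau\,U_-\,g_x,\qquad \fz=\{Y\mid [Y,U_+]=[Y,U_-]=0\}.
\end{equation}
Let $\CA_w$ and $\CF_w$ be the algebras of Definition \ref{D:F}, formed with the same $H$ for all words. The \emph{moves} of the open chain are:
\begin{itemize}
\item the exchanges;
\item the left reflection $(\alpha_1,P_1)\mapsto(\tau\alpha_1,B_{U_-}(\alpha_1)P_1)$, if $\Re\alpha_1\neq0$;
\item the right reflection $(\alpha_N,P_N)\mapsto(\tau\alpha_N,B_{U_+}(\tau\alpha_N)P_N)$, if $\Re\alpha_N\neq0$;
\item the mirror map $m_U$, if $U_+=U_-=U$.
\end{itemize}
Cycles are defined as before.

\begin{theorem}\label{T:main}
Let the word $w$ and the matrices $U_\pm$ be arbitrary.

(a) The algebra $\CF_w$ is complete, and every analytic submanifold of one of its level sets is isotropic.

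(b) Every composite of moves $M_w\to M_{w'}$ is a symplectomorphism which preserves the functions $\tr L(z)^r$ and the matrix $J$. In particular, it pulls $\CF_{w'}$ back to $\CF_w$.

(c) Every cycle is Liouville integrable.
\end{theorem}

\begin{proof}
(a) Consider the closed chain with word $\widehat w=w^\tau w$ and twist $V=U_+U_-$. We mark its objects with a hat. Since $\widehat w^\tau=\widehat w$, the map $\Sigma=m_{U_-}$ is a symplectic involution of $M_{\widehat w}$. Its fixed locus is the image of $\iota(x)=(m_{U_-}x,x)$, and
\begin{equation}\label{iota}
\iota^*\omega_{\widehat w}=2\omega_w,\qquad \widehat L_{\iota x}=V\sigma_{U_-}(g_x)g_x=L_x .
\end{equation}
So $\CA_w=\iota^*\widehat\CA$. This algebra is finitely generated and closed under conjugation, and its elements are clearly $G$-invariant.

For $y\in M_{\widehat w}$ we have
\[
\widehat L_{\Sigma y}(z)=U_+g_y(-z)^{-1}U_-=U_+\widehat L_y(-z)^{-1}U_+ .
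\]
By Proposition \ref{P:closed}, $\widehat\CA$ is stable under $\Sigma$. Averaging over $\Sigma$, we see that every element of $\CA_w$ is the restriction of a $\Sigma$-invariant element of $\widehat\CA$. The Hamiltonian vector fields of $\Sigma$-invariant functions $f,f'$ are tangent to the fixed locus. Hence $\{f\circ\iota,f'\circ\iota\}=2\{f,f'\}\circ\iota=0$, and (i) of Lemma \ref{L:completion} holds.

Since $U_-VU_-=V^{-1}$, conjugation by $U_-$ preserves the commutant of $V$, and its fixed points there form $\fz$. Consequently
\begin{equation}\label{Jhat}
\widehat J\circ\iota=\pi_V(S+U_-SU_-)=2J .
\end{equation}
On a surface along which $\CA_w$ is constant, Proposition \ref{P:closed}, \eqref{iota} and \eqref{Jhat} give $2\omega_w(\partial_1,\partial_2)=i\varpi(2J)$. This is (ii), and Lemma \ref{L:completion} yields (a).

(b) The moves are symplectic by Theorems \ref{T:R} and \ref{T:B}, because $\Im\tau\alpha=\Im\alpha$. Exchanges leave $L_x$ unchanged, and so does the left reflection, by \eqref{Bdef}. The mirror map conjugates $L_x$ by $g_x$. For the right reflection, we introduce
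\begin{equation}\label{h}
h_{\beta,P}=g_{\tau\beta,Q}^{-1}\,g_{\beta,P},\qquad Q=B_{U_+}(\tau\beta)P,\quad\beta\notin\R\cup i\R .
\end{equation}
By \eqref{Bdef} with $\alpha=\tau\beta$, the loop $h=h_{\beta,P}$ satisfies $hU_+h^\tau=U_+$. Therefore
\begin{equation}\label{hLh}
hL_xh^{-1}=U_+(g_xh^{-1})^\tau\,U_-\,(g_xh^{-1}).
\end{equation}
The right reflection replaces $g_x$ by $g_xh^{-1}$ with $h=h_{\alpha_N,P_N}$, so it conjugates $L_x$ by this loop. Now (b) follows from Lemma \ref{L:conj} and \eqref{Jhat}.

(c) This follows from (a) and (b).
\end{proof}

We can now go through the reflection maps of \cite{LC} in turn.

\begin{coro}\label{C:LC}
Let $U_+=U_-=U$ be any Hermitian unitary matrix.

(a) For all $k$ and all $\alpha\notin\R\cup i\R$, the map $B_U(\alpha)$ is Liouville integrable on $P(n)_k$.

(b) Suppose that $\{\alpha_j,\overline\alpha_j\}\cap\{-\alpha_l,-\overline\alpha_l\}=\emptyset$ for all $j,l$. Then there is a Liouville integrable symplectomorphism $\Phi$ of $M_w$ with $g_{\Phi x}=\sigma_U(\mathbf Bg_x)$. Every loop other than $I$ in the domain of $\mathbf B$, whatever the orders of its zeros, equals $g_x$ for such a word.

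(c) If $w$ is regular, then $\Pi(\alpha_1,\dots,\alpha_N)$ is an isomorphism from the integrable system with parameters $(\alpha_1,\dots,\alpha_N)$ to the one with parameters $(\tau\alpha_1,\dots,\tau\alpha_N)$.
\end{coro}

\begin{proof}
(a) For $N=1$, the left reflection followed by $m_U$ is the cycle $P\mapsto U(B_U(\alpha)P)U$. Conjugation by $U$ preserves every function in $\CF_w$, since $U$ is a central element of $G$. Hence so does $B_U(\alpha)$.

(b) Reflect the first letter on the left, and carry it by exchanges past all letters not yet reflected. Repeat this until every letter has been reflected. The hypothesis permits all these moves, and they lead to a point $x'\in M_{w^\tau}$ with $L_{x'}=L_x$. By \eqref{loopB} and Lemma \ref{L:unique}, $g_{x'}=\mathbf Bg_x$. So $\Phi x=m_Ux'$ is a cycle with the required property. The last assertion follows from the factorization recalled in Section 2.1.

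(c) For a regular word, further exchanges bring $x'$ to the order used in \eqref{Pidef}. Apply Theorem \ref{T:main}(b).
\end{proof}

For a regular word and arbitrary $U_\pm$, the \emph{transfer map} $T_j$ of \cite{CCZ} carries the $j$-th letter to the left wall, reflects it, carries it to the right wall, reflects it again, and returns it to the $j$-th place. It is a cycle, so it is Liouville integrable. In general an integrable map may permute the tori in a level set. We will show that $T_j$ does not. The idea, familiar from B\"acklund transformations \cite{KV}, is to move a point along the spectral curve.

\begin{lemma}\label{L:backlund}
Let $w$ be regular and $x\in M_w$. Let $\beta\notin\R\cup i\R$ differ from all $\pm\alpha_j,\pm\overline\alpha_j$, and suppose that the image of the projector $P$ is invariant under $L_x(\beta)$. Then $h_{\beta,P}L_xh_{\beta,P}^{-1}=L_y$ for some $y\in M_w$.
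\end{lemma}

\begin{proof}
Put $h=h_{\beta,P}$, $\widetilde L=hL_xh^{-1}$ and $\Delta=\{\pm\beta,\pm\overline\beta\}$. Repeated use of Theorem \ref{T:R} gives $g_xh^{-1}=u\,g_y$, with $y\in M_w$ and $\supp u\subset\Delta$. By \eqref{hLh},
\[
\widetilde L=U_+g_y^\tau\,(u^\tau U_-u)\,g_y .
\]
The function $g_{\beta,P}L_xg_{\beta,P}^{-1}$ has at most a simple pole at $\beta$, with residue a multiple of $(I-P)L_x(\beta)P=0$. So $\widetilde L$ is regular at $\beta$, and it is invertible there because $\det\widetilde L=\det L_x$. The relations
\[
\widetilde L(\overline z)^*=\widetilde L(z)^{-1}=U_+\widetilde L(-z)U_+,
\]
which follow from \eqref{hLh}, show that $\widetilde L$ is regular at all points of $\Delta$. Thus $u^\tau U_-u$ has no poles at all, and it equals $U_-$.
\end{proof}

\begin{theorem}\label{T:tori}
For every regular word and all $U_\pm$, each $T_j$ maps each Liouville torus of $\CF_w$ to itself, and acts on it by a translation.
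\end{theorem}

\begin{proof}
Exchanges conjugate $T_j$ to the last transfer map of a permuted word, so we may take $j=N$. Write $\alpha=\alpha_N$ and $k=k_N$. The map $T_N^{-1}$ is a right reflection followed by moves which fix $L$. Hence
\begin{equation}\label{TN}
L_{T_N^{-1}x}=h_{\alpha,P_N}L_xh_{\alpha,P_N}^{-1}.
\end{equation}

We claim that, for a dense set of $x$, the eigenvalue $0$ of $L_x(\alpha)$ has algebraic multiplicity exactly $k$. We have
\[
L_x(\alpha)=U_+\,g_{\tau\alpha,P_N}(\alpha)\,Y\,(I-P_N),
\]
where $Y$ is invertible and depends only on $P_1,\dots,P_{N-1}$. For fixed $Y$, the claim asks that a polynomial in $P_N$ be nonzero. By Zariski density, it suffices to check this at one complex idempotent $P_N$ of rank $k$. Take its kernel to be a $Y$-invariant subspace $W$ of dimension $n-k$, and its image to be complementary to both $W$ and $U_+W$. Then $L_x(\alpha)W=U_+W$, so the map induced by $L_x(\alpha)$ on $\C^n/\operatorname{im}P_N$ is invertible. This proves the claim.

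Fix such an $x$. For $\beta$ near $\alpha$, the $k$ small eigenvalues of $L_x(\beta)$ determine an invariant subspace, which depends holomorphically on $\beta$ and equals $\operatorname{im}P_N$ at $\beta=\alpha$. Choose a path $\beta(t)$, $0\leq t\leq1$, from $\alpha$ to a real point. For $0<t<1$, let it avoid the axes, the points $\pm\alpha_l,\pm\overline\alpha_l$, and the finitely many points where distinct eigenvalue branches of $L_x$ meet. The subspace continues along the path for $t<1$. Let $P(t)$ be the orthogonal projector onto it. By \eqref{TN} and Lemma \ref{L:backlund},
\[
h_{\beta(t),P(t)}\,L_x\,h_{\beta(t),P(t)}^{-1}=L_{y(t)},\qquad y(t)\in M_w,\quad y(0)=T_N^{-1}x .
\]
For large $|z|$, the left side is continuous in $t$, and it tends to $L_x(z)$ as $t\to1$, because $\Im\beta(t)\to0$. The map $y\mapsto L_y$ is injective by Lemma \ref{L:unique}, and $M_w$ is compact. So $y(t)$ is a continuous path from $T_N^{-1}x$ to $x$. By Lemma \ref{L:conj} and \eqref{Jhat}, it lies in a level set of $\CF_w$.

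Now let $\mathcal T$ be a Liouville torus. If $T_N^{-1}\mathcal T\neq\mathcal T$, these two tori have disjoint neighbourhoods which are unions of Liouville tori. This contradicts the existence of the above path for points $x$ arbitrarily close to $\mathcal T$. So $T_N$ preserves $\mathcal T$. It commutes with the Hamiltonian flows of the integrals, which act transitively on $\mathcal T$, and is therefore a translation.
\end{proof}

\section{The rank $1$ case with frozen parameters}

The source and target in Corollary \ref{C:LC}(c) are the same symplectic manifold, so $\Pi(\alpha_1,\dots,\alpha_N)$ can be iterated, although it is not a cycle. For $N=1$, it is integrable by Corollary \ref{C:LC}(a). We now show that this fails for $N=2$.

Let $n=2$ and $U=\diag(1,-1)$. Identify $P(2)_1=\C\mathbb P^1$ with the unit sphere, so that $U(2)$ acts by rotations and $[p_1:p_2]$ has height $s=(|p_1|^2-|p_2|^2)/\|p\|^2$ and longitude $\arg(p_2/p_1)$. By \eqref{Bformula}, $B_U(\alpha)$ turns the parallel of height $s$ through the angle
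\begin{equation}\label{angle}
\pi+2\arctan\Big(\frac{\Im\alpha}{\Re\alpha}\,s\Big).
\end{equation}
Writing $B_j$ for $B_U$ acting on the $j$-th sphere, we have \cite[(4.22)]{LC}
\begin{equation}\label{Pi2}
\Pi(\alpha_1,\alpha_2)=B_1(\alpha_1)\,R(\alpha_1,\tau\alpha_2)^{-1}\,B_2(\alpha_2)\,R(\alpha_1,\alpha_2).
\end{equation}
This map commutes with the circle of simultaneous rotations about the vertical axis, and it preserves $J_0=s_1\Im\alpha_1+s_2\Im\alpha_2$.

\begin{theorem}\label{T:chaos}
There is a nonempty open set of pairs $(\alpha_1,\alpha_2)$, both in the first quadrant, with the following properties.

(a) $\Pi(\alpha_1,\alpha_2)$ has topological entropy at least $\log2$.

(b) Every real-analytic first integral $f$ of $\Pi(\alpha_1,\alpha_2)$ on $\C\mathbb P^1\times\C\mathbb P^1$ satisfies $df\wedge dJ_0=0$. In particular, this map is not Liouville integrable.
\end{theorem}

\begin{proof}
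\emph{Step 1: a limiting map.} Put $\alpha_2=\delta(\epsilon+i)$ with $\delta,\epsilon>0$. Then $B^\epsilon=B_U(\alpha_2)$ does not depend on $\delta$. By \eqref{Rformula}, the maps $R(\alpha_1,\alpha_2)$ and $R(\alpha_1,\tau\alpha_2)$ extend analytically to $\delta=0$, where both become
\[
(P_1,P_2)\mapsto(P_1,X_1P_2X_1^{-1}).
\]
Let $(\alpha_1,\delta,c)$ be close to $(1+i,0,\frac12)$. On the level $J_0=c$, the height $s_1$ is determined by $s_2$ and is close to $\frac12$. Each circle orbit in this level contains exactly one point at which $P_1$ has longitude $0$. So $\Pi$ induces a \emph{reduced map} of the second sphere, which is analytic in $(\alpha_1,\epsilon,\delta,c)$ up to and including $\delta=0$.

Let $Z(\psi)$ be the rotation through $\psi$ about the vertical axis. At $(\alpha_1,\delta,c)=(1+i,0,\frac12)$, conjugation by $X_1$ is a quarter turn $r$ about an axis of height $\frac12$. By \eqref{angle} and \eqref{Pi2}, the reduced map is $Z(-\theta)r^{-1}B^\epsilon r$, with $\theta=\pi+2\arctan\frac12$. It is conjugate to $\rho B^\epsilon$, where $\rho=rZ(-\theta)r^{-1}$ is a rotation through $-\theta$ about an axis of height $\frac14$.

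Use Euler angles to write $\rho=Z(\psi)\,\rho_1Z(\chi)$, where $\rho_1$ is the rotation through $\vartheta$ about the horizontal vector $e_1$ of longitude $0$. Put $\gamma=\psi+\chi$. Up to sign and conjugation, a diagonal entry of a lift of $\rho$ to $SU(2)$ is given by each of
\[
\cos\tfrac\theta2+\tfrac i4\sin\tfrac\theta2\qquad\text{and}\qquad e^{i\gamma/2}\cos\tfrac\vartheta2 .
\]
The first number is neither real nor imaginary, and its modulus is less than $1$. Hence $\gamma\notin\pi\Z$ and $\sin\vartheta\neq0$. Since $B^\epsilon$ commutes with vertical rotations, the reduced map is conjugate to
\[
\varphi=Z(\gamma)\,B^\epsilon\rho_1 .
\]

\emph{Step 2: a horseshoe.} We use the anti-integrable limit of Aubry and Abramovici \cite{AA}. Let $\kappa=\pm1$. Since $\sin\vartheta\neq0$, the heights $(s,s')$ of $q$ and $\rho_1q$ are coordinates for $q$ near $\kappa e_1$. The longitudes of $q$ and $\rho_1q$ are $\arg\kappa+\ell_\kappa(s,s')$ and $\arg\kappa+\ell'_\kappa(s,s')$, with analytic functions $\ell_\kappa,\ell'_\kappa$ vanishing at the origin. As $\gamma\notin\pi\Z$, there are $c_\pm\in(-\pi,\pi)$ with $c_+\equiv-\gamma-\pi$ and $c_-\equiv-\gamma$ modulo $2\pi$.

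Given $(\kappa_j)\in\{\pm1\}^\Z$, let $q_j$ be the point near $\kappa_je_1$ with coordinates $(\epsilon y_j,\epsilon y_{j+1})$. By \eqref{angle}, $(q_j)$ is an orbit of $\varphi$ if, for all $j$,
\begin{equation}\label{fixed}
y_j=\tan\tfrac12\Big(c_{\kappa_{j-1}\kappa_j}+\ell_{\kappa_j}(\epsilon y_j,\epsilon y_{j+1})-\ell'_{\kappa_{j-1}}(\epsilon y_{j-1},\epsilon y_j)\Big).
\end{equation}
For small $\epsilon$, the right side is a contraction of the ball of radius $1+\max|\tan\frac12c_\pm|$ in $\ell^\infty(\Z)$, with Lipschitz constant $O(\epsilon)$ uniformly in $(\kappa_j)$. Its fixed point is a uniform limit of iterates, so each $y_j$ is continuous in $(\kappa_j)$ for the product topology. The orbit determines $(\kappa_j)$. We thus obtain a compact invariant set on which $\varphi$ is conjugate to the full shift on two symbols.

Differentiating \eqref{fixed} shows that, for small $\epsilon$, every tangent orbit over this set satisfies
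\[
|\dot y_j|\leq\tfrac12\max(|\dot y_{j-1}|,|\dot y_{j+1}|).
\]
So the cones $|\dot y_j|\leq|\dot y_{j+1}|$ are strictly invariant and expanded under $d\varphi$, and the complementary cones are strictly invariant and expanded under $d\varphi^{-1}$. The set is therefore hyperbolic.

Fix such an $\epsilon=\epsilon_0$. Hyperbolic sets persist under $C^1$-small perturbations \cite[Chapter 18]{KH}. Hence the reduced map has such a horseshoe whenever $(\alpha_1,\epsilon,\delta,c)$ is close to $(1+i,\epsilon_0,0,\frac12)$. Taking $\delta>0$ gives an open set of pairs $(\alpha_1,\alpha_2)$. The reduced map is a factor of the restriction of $\Pi$ to a compact invariant set, so (a) holds.

\emph{Step 3: first integrals.} An analytic integral of the reduced map is constant, by a classical argument \cite[Chapter III]{Mo}. Indeed, it is constant on the horseshoe, which has a dense orbit, and so on the local stable manifolds of its points. Infinitely many of these curves accumulate on a given one. The integral is then constant on all short segments transversal to that curve, hence on an open set.

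Let $f$ be an analytic integral of $\Pi$. Its Fourier components $f_m$ for the circle action are analytic integrals too. The functions $f_0$ and $|f_m|^2$ are circle invariant, so they are constant on the levels $J_0=c$ with $c$ near $\frac12$. By analyticity,
\[
df_0\wedge dJ_0=0,\qquad d|f_m|^2\wedge dJ_0=0
\]
everywhere. The levels of $J_0$ near its unique, nondegenerate maximum are $3$-spheres, and $|f_m|$ is constant on each of them. If this constant were nonzero for some $m\neq0$, then $f_m$ would map a simply connected space to $\C\setminus\{0\}$ and wind $m$ times along a circle orbit, which is impossible. So $f_m$ vanishes on an open set, and hence identically, for all $m\neq0$. Thus $f=f_0$, which proves (b).
\end{proof}

\section{Conclusion}

We have strengthened the symplectic property of the reflection maps of \cite{LC} to Liouville integrability. The result holds for projectors of every rank, for rational loops with zeros of every order, and for any two Hermitian unitary boundary matrices. It applies to each process that restores the spectral parameters, and Theorem \ref{T:chaos} shows that this condition cannot be omitted.

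Some questions remain. Our argument does not compute the action variables, or the translation vectors in Theorem \ref{T:tori}. Theorem \ref{T:chaos} covers an open set of parameters, and we have not classified the pairs $(\alpha_1,\alpha_2)$ for which the frozen map is integrable. Finally, we have worked in the rational loop group, and we make no claim about the abstract Poisson Lie groups of \cite[Section 5]{LC}.

\begin{thebibliography}{AHH}

\bibitem[AA]{AA} S. Aubry and G. Abramovici, \emph{Chaotic trajectories in the standard map. The concept of anti-integrability}, Physica D \textbf{43} (1990), 199--219.

\bibitem[AHH]{AHH} M. R. Adams, J. Harnad and J. Hurtubise, \emph{Dual moment maps into loop algebras}, Lett. Math. Phys. \textbf{20} (1990), 299--308.

\bibitem[AKP]{AKP} P. Adamopoulou, T. E. Kouloukas and G. Papamikos, \emph{Reductions and degenerate limits of Yang-Baxter maps with $3\times3$ Lax matrices}, arXiv:2501.01210.

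\bibitem[APT]{APT} M. J. Ablowitz, B. Prinari and A. D. Trubatch, \emph{Soliton interactions in the vector NLS equation}, Inverse Problems \textbf{20} (2004), 1217--1237.

\bibitem[Bo]{Bo} A. V. Bolsinov, \emph{Compatible Poisson brackets on Lie algebras and completeness of families of functions in involution}, Math. USSR Izv. \textbf{38} (1992), 69--90.

\bibitem[C]{C} I. V. Cherednik, \emph{Factorizing particles on a half line and root systems}, Theor. Math. Phys. \textbf{61} (1984), 977--983.

\bibitem[CCZ]{CCZ} V. Caudrelier, N. Cramp\'e and Q. C. Zhang, \emph{Set-theoretical reflection equation: classification of reflection maps}, arXiv:1210.5107.

\bibitem[CG]{CG} N. Chriss and V. Ginzburg, \emph{Representation Theory and Complex Geometry}, Birkh\"auser, 1997.

\bibitem[CZ]{CZ} V. Caudrelier and Q. C. Zhang, \emph{Yang-Baxter and reflection maps from vector solitons with a boundary}, Nonlinearity \textbf{27} (2014), 1081--1103.

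\bibitem[Dr]{Dr} V. G. Drinfeld, \emph{On some unsolved problems in quantum group theory}, Lecture Notes in Math. \textbf{1510}, Springer, 1992, 1--8.

\bibitem[Gi]{Gi} V. Ginzburg, \emph{The global nilpotent variety is Lagrangian}, Duke Math. J. \textbf{109} (2001), 511--519.

\bibitem[GV]{GV} V. M. Goncharenko and A. P. Veselov, \emph{Yang-Baxter maps and matrix solitons}, arXiv:math-ph/0303032.

\bibitem[KH]{KH} A. Katok and B. Hasselblatt, \emph{Introduction to the Modern Theory of Dynamical Systems}, Cambridge University Press, 1995.

\bibitem[KP]{KP} T. E. Kouloukas and V. G. Papageorgiou, \emph{Poisson Yang-Baxter maps with binomial Lax matrices}, arXiv:1106.0214.

\bibitem[KV]{KV} V. Kuznetsov and P. Vanhaecke, \emph{B\"acklund transformations for finite-dimensional integrable systems: a geometric approach}, J. Geom. Phys. \textbf{44} (2002), 1--40.

\bibitem[LC]{LC} L.-C. Li and V. Caudrelier, \emph{Reflection maps associated with involutions and factorization problems, and their Poisson geometry}, arXiv:2312.05164.

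\bibitem[Ma]{Ma} S. V. Manakov, \emph{Note on the integration of Euler's equations of the dynamics of an $n$-dimensional rigid body}, Funct. Anal. Appl. \textbf{10} (1976), 328--329.

\bibitem[MF]{MF} A. S. Mishchenko and A. T. Fomenko, \emph{Euler equations on finite-dimensional Lie groups}, Math. USSR Izv. \textbf{12} (1978), 371--389.

\bibitem[Mo]{Mo} J. Moser, \emph{Stable and Random Motions in Dynamical Systems}, Princeton University Press, 1973.

\bibitem[PY]{PY} D. I. Panyushev and O. S. Yakimova, \emph{Poisson-commutative subalgebras and complete integrability on non-regular coadjoint orbits and flag varieties}, arXiv:1902.09221.

\bibitem[RV]{RV} N. Reshetikhin and A. Veselov, \emph{Poisson Lie groups and Hamiltonian theory of the Yang-Baxter maps}, arXiv:math/0512328.

\bibitem[Sc]{Sc} G. Schrader, \emph{Algebraic integrability of the classical XXZ spin chain with reflecting boundary conditions}, arXiv:1408.5200.

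\bibitem[Sk]{Sk} E. K. Sklyanin, \emph{Boundary conditions for integrable quantum systems}, J. Phys. A \textbf{21} (1988), 2375--2389.

\bibitem[T]{T} T. Tsuchida, \emph{$N$-soliton collision in the Manakov model}, Prog. Theor. Phys. \textbf{111} (2004), 151--182.

\bibitem[TU]{TU} C.-L. Terng and K. Uhlenbeck, \emph{B\"acklund transformations and loop group actions}, Comm. Pure Appl. Math. \textbf{53} (2000), 1--75.

\bibitem[U]{U} K. Uhlenbeck, \emph{Harmonic maps into Lie groups (classical solutions of the chiral model)}, J. Differential Geom. \textbf{30} (1989), 1--50.

\bibitem[V1]{V1} A. P. Veselov, \emph{Integrable maps}, Russian Math. Surveys \textbf{46} (1991), no.~5, 1--51.

\bibitem[V2]{V2} A. P. Veselov, \emph{Yang-Baxter maps and integrable dynamics}, Phys. Lett. A \textbf{314} (2003), 214--221.

\end{thebibliography}

\end{document}
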